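\documentclass[a4paper,11pt]{article}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\kmed}{$k$-$\mathsf{median}$\xspace}
\newcommand{\kmean}{$k$-$\mathsf{means}$\xspace}
\newcommand{\NP}{$\mathsf{NP}$\xspace}
\newcommand{\JCH}{$\mathsf{JCH}$\xspace}
\newcommand{\JCHD}{$\mathsf{JCH}^*$\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Rounding One Center at a Time:\\ A Short Proof of the Inapproximability of\\ $k$-means and $k$-median from Johnson Coverage}}
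\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Karthik, and Lee (SODA '22) showed that the Johnson Coverage Hypothesis (\JCH) and its dense form \JCHD imply strong inapproximability of \kmean and \kmed in $O(\log n)$-dimensional $\ell_p$-metrics. We give a short and self-contained proof of their theorem, for all of its parameters and with deterministic reductions.
\begin{itemize}
\item Discrete case: The factors $3.94$, $1.73$, and $1.27$ follow from one distance estimate for a greedily built code.
\item Continuous case: One lemma rounds an arbitrary center to a random set, without looking at the points that the center serves. It replaces the separate soundness analyses for the two objectives in the Hamming, $\ell_1$-, and $\ell_2$-metrics, and it applies directly in logarithmic dimension.
\end{itemize}
With no further work, the lemma raises the factor for continuous Euclidean \kmed under \JCHD from $1.08$ to $1+(\sqrt2-1)/e\approx1.15$. This answers a question of the same authors.
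\end{abstract}

\section{Introduction}

Covering problems are the main source of hardness for clustering. In general metrics, the reduction of Guha and Khuller \cite{GK99} turns elements into points and sets into candidate centers, and yields the factors $1+2/e$ for \kmed and $1+8/e$ for \kmean. In an $\ell_p$-metric one must also realize the set system geometrically. In the \emph{continuous} case, where centers may be placed anywhere, one must moreover deal with centers that represent no set at all.

\paragraph{Hardness of Clustering in $\ell_p$-metrics.}
Awasthi, Charikar, Krishnaswamy, and Sinop \cite{ACKS15}, and then Lee, Schmidt, and Wright \cite{LSW17}, reduced Vertex Cover to continuous Euclidean \kmean by mapping edges to their indicator vectors. Bhattacharya, Goyal, and Jaiswal \cite{BGJ21} treated Euclidean \kmed under the Unique Games Conjecture. Cohen-Addad and Karthik \cite{CK19} used codes to embed Vertex Coverage into $\ell_p$-metrics of logarithmic dimension. Cohen-Addad, Karthik, and Lee \cite{CKL22} extended this embedding to the \emph{Johnson Coverage} problem, in which given $z$-sets are to be covered by $k$ of their $y$-subsets. Their hypothesis \JCH says that the hardness of this problem for $y=z-1$ approaches $1-1/e$, and their main theorem converts that hardness into the factors of Table~\ref{table}.

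\paragraph{Technical Barriers.}
Most of the difficulty in \cite{CKL22} lies in the continuous case, where the authors show that a cheap \emph{cluster} is dominated by one $y$-set. The argument changes with the objective. For Euclidean \kmean they sort the pairs in a cluster by intersection size and bound a sum of squared degrees, separating low degrees from high ones. For the Hamming metric and for \kmed in $\ell_1$ they appeal to a case analysis in \cite{CK19}. For Euclidean \kmed they combine a packing lemma with two greedy extractions, and they adapt this to \kmean in $\ell_1$. In these last two cases the dimension is reduced afterwards. This raises a question:
\begin{center}
\textit{Can soundness be proved once, without studying the structure of clusters?}
\end{center}

\subsection{Our Results}

We show that it can, and reprove Theorems 1.3 and 1.4 of \cite{CKL22}.

\begin{theorem}[Informal statement of Theorems~\ref{thm:disc} and~\ref{thm:cont}]\label{thm:main}
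Given $N$ points in $O(\log N)$ dimensions, it is \NP-hard to approximate \kmean and \kmed within any constant smaller than the corresponding entry of Table~\ref{table}. The discrete entries assume \JCH, and the continuous entries assume \JCHD.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{||c|c|c|c|c||}
\hline
 & \multicolumn{2}{c|}{Discrete} & \multicolumn{2}{c||}{Continuous}\\
Metric & \kmean & \kmed & \kmean & \kmed\\ \hline\hline
$\ell_0$, $\ell_1$ & $1+\frac8e\approx3.94$ & $1+\frac2e\approx1.73$ & $1+\frac3e\approx2.10$ & $1+\frac1e\approx1.36$\\ \hline
$\ell_2$ & $1+\frac2e\approx1.73$ & $1+\frac{\sqrt3-1}{e}\approx1.27$ & $1+\frac1e\approx1.36$ & $1+\frac{\sqrt2-1}{e}\approx\mathbf{1.15}$\\ \hline
\end{tabular}
\caption{\footnotesize Inapproximability factors. The bold entry was $1.08$ in \cite{CKL22}; the others are unchanged.}
\label{table}
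\end{table}

The formal statements are as general as the original ones. They start from any hard case of Johnson Coverage, and the discrete one allows every $p\ge1$ and every gadget. Theorem~\ref{thm:disc} gives Theorems 3.12 and 3.13 of \cite{CKL22}. Theorem~\ref{thm:cont} gives their six continuous results, Theorems 3.16, 3.20--3.22, 3.24, and 3.25 (the last two after rescaling), and answers their Open Problem 5.8. The hardness of $3$-Hypergraph Vertex Coverage and the SDP gaps in \cite{CKL22} are separate results, which we do not reprove.

We sketch the continuous case for $y=z-1$. Think of the points as indicator vectors of $z$-sets $T$, and of a center as a vector $w\in[0,1]^n$. Let $H$ consist of a constant number of the largest coordinates of $w$. Only constantly many sets $T$ lie inside $H$, and density lets us ignore them. Any other $T$ is at squared distance at least about $2$ from $w$, unless $T\cap H$ is a $y$-set whose indicator vector is close to $w|_H$. The key observation is that the amounts saved by all such $y$-sets \emph{sum to at most one}. We use them as probabilities and replace the center by a random $y$-set. Every set of $k$ centers thus becomes a random solution of the coverage instance.

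\paragraph{Related Work.}
The reduction is that of \cite{CK19,CKL22}, including the padding rule in the proof of Theorem~\ref{thm:disc}, and our discrete proof is a streamlined form of theirs. Both papers use algebraic geometric codes, but they note that Gilbert--Varshamov parameters would suffice. The use of density to discard a few sets per center is also from \cite{CKL22}. The identity in \eqref{eq:var} is a form of the folklore pairwise formula for the \kmean cost, and a related computation appears in \cite[Lemma 3.23]{CKL22}. Recently, Karthik and Minzer \cite{KM26} proved running time lower bounds for approximation schemes, starting from the case $y=1$. They extract a fractional vertex cover from the degrees inside clusters, and pass from \kmean to \kmed by adding a private coordinate for each point. Our contribution is Lemma~\ref{lem:round} and the soundness proof built on it.

\subsection{Organization of the Paper}
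Section~\ref{sec:prelims} fixes notation and builds the code. Section~\ref{sec:cond} proves the discrete and continuous theorems. Section~\ref{sec:open} states an open problem.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notations.}
A $t$-set is a set of size $t$, and $\binom{[n]}{t}$ is the family of $t$-subsets of $[n]=\{1,\dots,n\}$. We write $\one_A$ for the indicator vector of $A$, and $\|x-c\|_0$ for the Hamming distance. Logarithms are to base $2$.

\paragraph{Clustering Objectives.}
The \emph{$(p,r)$-cost} of a set $C$ of centers for a point-set $P\subset\R^d$ is $\sum_{x\in P}\min_{c\in C}\|x-c\|_p^r$. Minimizing it over sets of at most $k$ centers is \kmed when $r=1$ and \kmean when $r=2$. In the discrete case the centers come from a given list of candidates. In the continuous case they range over $\R^d$.

\paragraph{Error Correcting Codes.}
We use the greedy code of Gilbert \cite{G52}, and view its positions as hash functions.

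\begin{lemma}\label{lem:hash}
Fix $M\in\mathbb N$ and $\delta\in(0,1)$. There is a constant $q\ge M$ such that, for $n\le2^L$, one can find in deterministic time $2^{O(L)}$ maps $h_1,\dots,h_L:[n]\to[q]$ with the following property. For every $A\subseteq[n]$ with $|A|\le M$, all but at most $\delta L$ of the maps are injective on $A$.
\end{lemma}
\begin{proof}
Let $\theta=\delta/M^2$ and $q=\lceil4^{1/\theta}\rceil$. The fraction of words in $[q]^L$ that agree with a given word in at least $\theta L$ positions is at most $2^Lq^{-\theta L}\le2^{-L}\le1/n$. So exhaustive search finds $n$ words, one after another, any two of which agree in fewer than $\theta L$ positions. Let $h_j(u)$ be the $j$th symbol of the $u$th word, and take a union bound over the pairs in $A$.
\end{proof}

\section{Conditional Inapproximability in $\ell_p$-metrics}\label{sec:cond}

We recall the hypothesis, describe the embedding, and then treat the two cases.

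\subsection{Johnson Coverage Hypothesis}

\begin{definition}[Johnson Coverage \cite{CKL22}]
Fix integers $z>y\ge1$ and $\alpha\in[0,1)$. Say that $S$ \emph{covers} $T$ if $S\subseteq T$. Given $E\subseteq\binom{[n]}{z}$ and $k$, the $(\alpha,z,y)$-Johnson Coverage problem asks which of the following holds:
\begin{itemize}
\item \textbf{\emph{Completeness}}: Some $S_1,\dots,S_k\in\binom{[n]}{y}$ together cover every member of $E$.
\item \textbf{\emph{Soundness}}: Any $S_1,\dots,S_k\in\binom{[n]}{y}$ together cover at most $\alpha|E|$ members of $E$.
\end{itemize}
Its restriction to instances with $|E|=\omega(kn^{z-y-1})$ is called $(\alpha,z,y)$-Johnson Coverage$^*$.
\end{definition}

\begin{hypothesis}[\JCH and \JCHD \cite{CKL22}]
\JCH asserts that for each $\eps>0$ there is a $z$ for which $(1-1/e+\eps,z,z-1)$-Johnson Coverage is \NP-hard. \JCHD asserts the same of Johnson Coverage$^*$.
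\end{hypothesis}

From now on we write
\[
N=|E|,\qquad \Delta=z-y,\qquad L=\lceil\log(zN)\rceil.
\]
We delete the elements of $[n]$ that lie in no member of $E$. This preserves both cases and the density condition, and it ensures $n\le zN\le2^L$. Lemma~\ref{lem:hash} then takes time polynomial in $N$. Small instances can be solved by brute force, so we assume that the instance is large.

The proofs below measure cost in units of $NL^{r/p}$ and obtain the claimed gap up to a factor $1-O(\eps)$. This suffices, as $L=(1+o(1))\log N$ and $\eps\in(0,1)$ is arbitrary.

\subsection{The Embedding}\label{sec:embed}

Take the maps of Lemma~\ref{lem:hash} for some $M\ge2z$ and some $\delta$. For $A\subseteq[n]$, concatenate $L$ blocks to form
\[
x_A=\big(\one_{h_1(A)},\dots,\one_{h_L(A)}\big)\in\{0,1\}^{qL}.
\]
The dimension is $O(\log N)$. Distinct $z$-sets give distinct points, because some $h_j$ is injective on their union. For a $y$-set $S$, a $z$-set $T$, and $p\ge1$, we have
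\begin{equation}\label{eq:dist}
\|x_T-x_S\|_p^p\le\Delta L\ \text{ if }S\subseteq T,\qquad\quad
\|x_T-x_S\|_p^p\ge(1-\delta)\big(\Delta+2|S\setminus T|\big)L\ \text{ always}.
\end{equation}
Indeed, if $S\subseteq T$ then $h_j(T)$ is $h_j(S)$ with at most $\Delta$ symbols added. Whenever $h_j$ is injective on $S\cup T$, block $j$ contributes $|T\setminus S|+|S\setminus T|=\Delta+2|S\setminus T|$.

\subsection{Inapproximability of Discrete \kmean and \kmed}

The discrete half of Theorem~\ref{thm:main} is immediate from \eqref{eq:dist}. Take $M=2z$ and $\delta=\eps$, the points $x_T$ for $T\in E$, and the candidate centers $x_S$ for $S\in\binom{[n]}{y}$. In the completeness case the $(p,r)$-cost is at most $N(\Delta L)^{r/p}$. In the soundness case at least $(1-\alpha)N$ sets $T$ are uncovered, so the cost is at least
\[
(1-\eps)^{r/p}\Big(\alpha+(1-\alpha)(1+2/\Delta)^{r/p}\Big)N(\Delta L)^{r/p}.
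\]
With $\Delta=1$ and $\alpha\to1-1/e$, the gap tends to $1+(3^{r/p}-1)/e$. All vectors are Boolean, so the case $p=1$ also covers $\ell_0$.

The general statement allows other vectors in place of the indicator vectors in each block.

\begin{definition}[Gadget \cite{CK19,CKL22}]
A \emph{gadget of gap $\lambda$} on $[q]$ is a map $\tau$ from $\binom{[q]}{z}\cup\binom{[q]}{y}$ to a finite-dimensional $\ell_p$-space such that, for every $z$-set $T$ and $y$-set $S$, the distance $\|\tau(T)-\tau(S)\|_p$ equals $1$ if $S\subseteq T$ and is at least $\lambda$ otherwise. Let $\lambda_p(z,y)$ be the supremum of the gaps that are attainable for every $q\ge z$.
\end{definition}

Scaled indicator vectors show that $\lambda_p(z,y)\ge(1+2/\Delta)^{1/p}>1$. The constant $\gamma_{p,\Delta}$ used in \cite{CKL22} takes a further infimum over all $z,y$ with $z-y=\Delta$, so $\lambda_p(z,y)\ge\gamma_{p,\Delta}$.

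\begin{theorem}[With candidate centers]\label{thm:disc}
Let $p\ge1$ and $r\in\{1,2\}$, and suppose that $(\alpha,z,y)$-Johnson Coverage is \NP-hard. For every $\eps>0$ there is $\rho>0$ such that the following cases are \NP-hard to distinguish, given $k$, $N$ points, and $\mathrm{poly}(N)$ candidate centers in $\R^{O(\log N)}$:
\begin{itemize}
\item \textbf{\emph{Completeness}}: Some $k$ candidates have $(p,r)$-cost at most $\rho N(\log N)^{r/p}$.
\item \textbf{\emph{Soundness}}: Any $k$ candidates have $(p,r)$-cost at least
\[
\big(\alpha+(1-\alpha)\lambda_p(z,y)^r-\eps\big)\cdot\rho N(\log N)^{r/p}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Construction.}
Keep $M=2z$ and $\delta=\eps$, and fix a gadget $\tau$ on $[q]$ of gap $\lambda>\max\{1,\lambda_p(z,y)-\eps\}$.\footnote{The gadget is a table of constant size. Rounding its entries to a fine enough constant precision changes every distance from a point to a candidate by a factor $1\pm\eps$, so the output can be made rational. Since $\lambda>1$, the map $\tau$ is injective on $z$-sets, so the $N$ points are again distinct.} For a $y$-set or $z$-set $A$, let $\bar h_j(A)$ be $h_j(A)$ padded to size $|A|$ with the smallest symbols outside it. Use the instance above with $x_A$ replaced by
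\[
X_A=\big(\tau(\bar h_1(A)),\dots,\tau(\bar h_L(A))\big).
\]

\smallskip\noindent\textbf{Completeness.}
Let $S\subseteq T$. As $|h_j(T)|\le|h_j(S)|+\Delta$, the set $T$ receives at least as many padding symbols as $S$. Each of the $t$ smallest symbols outside $h_j(S)$ is either in $h_j(T)$ or among the $t$ smallest outside it. Hence $\bar h_j(S)\subseteq\bar h_j(T)$ for all $j$, and $\|X_T-X_S\|_p^p=L$. A cover therefore gives cost at most $NL^{r/p}$.

\smallskip\noindent\textbf{Soundness.}
Let $S\not\subseteq T$. If $h_j$ is injective on $S\cup T$, then there is no padding and $h_j(S)\not\subseteq h_j(T)$. Hence $\|X_T-X_S\|_p^p\ge(1-\eps)\lambda^pL$. Any $k$ candidates leave at least $(1-\alpha)N$ sets uncovered, so they cost at least $(1-\eps)^{r/p}\big(\alpha+(1-\alpha)\lambda^r\big)NL^{r/p}$.
\end{proof}

\subsection{Inapproximability of Continuous \kmean and \kmed}

The continuous half of Theorem~\ref{thm:main} is the case $\Delta=1$, $\alpha\to1-1/e$ of the next theorem.

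\begin{theorem}[Without candidate centers]\label{thm:cont}
Let $p,r\in\{1,2\}$, and suppose that $(\alpha,z,y)$-Johnson Coverage$^*$ is \NP-hard. For every $\eps>0$ there is $\rho>0$ such that the following cases are \NP-hard to distinguish, given $k$ and $N$ points in $\{0,1\}^d$ with $d=O(\log N)$:
\begin{itemize}
\item \textbf{\emph{Completeness}}: Some $k$ centers in $\{0,1\}^d$ have $(p,r)$-cost at most $\rho N(\log N)^{r/p}$.
\item \textbf{\emph{Soundness}}: Any $k$ centers in $\R^d$ have $(p,r)$-cost at least
\[
\Big(\alpha+(1-\alpha)(1+1/\Delta)^{r/p}-\eps\Big)\cdot\rho N(\log N)^{r/p}.
\]
\end{itemize}
The statement for $p=1$ also holds with the Hamming distance in place of the $\ell_1$-distance.
\end{theorem}

We use the embedding of Section~\ref{sec:embed} with the constants
\[
\eta=\frac{\eps}{6z},\qquad m=z+\lceil z/\eta^2\rceil,\qquad M=m+z,\qquad\delta=\frac{\eta}{M}.
\]
Put $s=r/p$. Define $\kappa(T,S)=\Delta^s$ if $S\subseteq T$, and $\kappa(T,S)=(\Delta+1)^s$ otherwise. The following lemma says that no center does noticeably better than a random $y$-set charged at these prices.

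\begin{lemma}[Rounding a center]\label{lem:round}
For every $c\in\R^{qL}$ there are a set $H\subseteq[n]$ with $|H|\le m$ and a random $y$-set $\bS\subseteq[n]$ such that every $z$-set $T$ with $|T\cap H|\le y$ satisfies
\[
\|x_T-c\|_p^r\ \ge\ (1-\eps)L^s\cdot\Ex\big[\kappa(T,\bS)\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
\textbf{Construction.} The points are $x_T$ for $T\in E$, and $k$ is unchanged.

\smallskip\noindent\textbf{Completeness.}
If $S_1,\dots,S_k$ cover $E$, then by \eqref{eq:dist} the centers $x_{S_i}$ cost at most $\Delta^sNL^s$.

\smallskip\noindent\textbf{Soundness.}
Given centers $c_1,\dots,c_k$, take $H_i$ and independent $\bS_i$ from Lemma~\ref{lem:round}. Discard each $T\in E$ that meets some $H_i$ in at least $y+1$ elements. By density, this discards at most $k\binom{m}{y+1}n^{z-y-1}=o(N)$ sets. Each remaining $T$ satisfies
\[
\min_i\|x_T-c_i\|_p^r\ \ge\ (1-\eps)L^s\min_i\Ex\big[\kappa(T,\bS_i)\big]\ \ge\ (1-\eps)L^s\,\Ex\big[\min_i\kappa(T,\bS_i)\big].
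\]
In every outcome, $\bS_1,\dots,\bS_k$ cover at most $\alpha N$ members of $E$. Summing over the remaining $T$, the cost is therefore at least
\[
(1-\eps)\Big(\alpha\Delta^s+(1-\alpha)(\Delta+1)^s-o(1)\Big)NL^s,
\]
which gives the claimed gap.

For the Hamming metric, let $c'$ be $c$ with every coordinate clipped to $[0,1]$. For Boolean $x$ we have $\|x-c\|_0\ge\|x-c'\|_1$, with equality if $c$ is Boolean. So both cases carry over from $p=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Clipping does not increase the distance to a Boolean point, so assume $c\in[0,1]^{qL}$. Write $c_j\in[0,1]^q$ for the $j$th block of $c$, and give each $u\in[n]$ the weight
\[
w_u=\frac1L\sum_{j=1}^Lc_j\big(h_j(u)\big)\in[0,1].
\]
Let $H$ consist of $m$ elements of largest weight, or of all elements if $n<m$. For $R\subseteq H$ put
\[
f(R)=\sum_{u\in H}|\one_R(u)-w_u|^p .
\]

\smallskip\noindent\textbf{The random set.}
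Let $R_1,\dots,R_t$ be the $y$-subsets of $H$ with $f(R_a)<1$. Let $v_a=\one_{R_a}-w|_H\in\R^H$, so that $\|v_a\|_p^p=f(R_a)$. Distinct $y$-sets differ in at least two elements, so $\|v_a-v_b\|_p^p\ge2$ for $a\ne b$. We assign masses $\mu(R_a)$ of total at most $1$.
\begin{itemize}
\item If $p=1$, put $\mu(R_a)=1$. The triangle inequality forces $t\le1$.
\item If $p=2$, put $\mu(R_a)=1-f(R_a)$. The total $t-\sum_af(R_a)$ is at most $1$, because
\begin{equation}\label{eq:var}
t(t-1)\ \le\ \sum_{a<b}\|v_a-v_b\|_2^2\ =\ t\sum_a\|v_a\|_2^2-\Big\|\sum_av_a\Big\|_2^2\ \le\ t\sum_af(R_a).
\end{equation}
\end{itemize}
Put $\mu(R)=0$ for every other $R\subseteq H$. In both cases $f(R)\ge1-\mu(R)$ whenever $|R|=y$. Let $\bS$ be $R_a$ with probability $\mu(R_a)$, and an arbitrary $y$-set with the remaining probability.

\smallskip\noindent\textbf{The distance.}
Fix a $z$-set $T$ for which $R=T\cap H$ has size at most $y$, and let $A=T\cup H$. If $h_j$ is injective on $A$, then the coordinates $h_j(u)$, $u\in A$, of block $j$ contribute
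\[
\sum_{u\in A}\big|\one_T(u)-c_j(h_j(u))\big|^p
\]
to $\|x_T-c\|_p^p$. This sum is at most $M$ for every $j$, and injectivity fails for at most $\delta L$ values of $j$. Averaging over $j$, and using the convexity of $|\cdot|^p$ and $\delta M=\eta$, we get
\begin{equation}\label{eq:pull}
\frac1L\|x_T-c\|_p^p+\eta\ \ge\ \sum_{u\in A}|\one_T(u)-w_u|^p\ =\ f(R)+\sum_{u\in T\setminus H}(1-w_u)^p .
\end{equation}
We claim that the right side is at least $\Delta+1-\mu(R)-2z\eta$.
\begin{itemize}
\item If some element outside $H$ has weight above $\eta$, then so do all $m$ elements of $H$. In this case $f(R)\ge(m-z)\eta^2\ge z\ge\Delta+1$.
\item Otherwise each term of the last sum is at least $1-2\eta$, and the right side is at least $f(R)+z-|R|-2z\eta$. If $|R|<y$, use $z-|R|\ge\Delta+1$. If $|R|=y$, use $f(R)\ge1-\mu(R)$.
\end{itemize}

Write $\mu=\mu(R)$. Since $(2z+1)\eta\le\eps/2$ and $\Delta+1-\mu\ge1$, the claim and \eqref{eq:pull} give $\|x_T-c\|_p^p\ge(1-\eps/2)L(\Delta+1-\mu)$. Raising this to the power $s\le2$ yields
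\[
\|x_T-c\|_p^r\ \ge\ (1-\eps)L^s(\Delta+1-\mu)^s\ \ge\ (1-\eps)L^s\Big(\mu\Delta^s+(1-\mu)(\Delta+1)^s\Big).
\]
For $p=1$ the last step is an equality, as $\mu\in\{0,1\}$. For $p=2$ it follows from concavity, as $s\le1$. Finally $\Pr[\bS\subseteq T]\ge\mu$, so the last bracket is at least $\Ex[\kappa(T,\bS)]$.
\end{proof}

\begin{remark}
Theorem 4.1 of \cite{CKL22} states that, for every $\eps>0$, $(7/8+\eps,3,1)$-Johnson Coverage$^*$ is \NP-hard under randomized reductions. Combined with it, our reduction shows that continuous Euclidean \kmed is hard in the same sense to approximate within any constant below $(7+\sqrt{3/2})/8\approx1.028$. The factor obtained there was $1.015$.
\end{remark}

\section{Open Problems}\label{sec:open}

Density enters the proof only once, to discard the sets that meet some $H_i$ in more than $y$ elements. Under \JCH these are constantly many sets per center. Cohen-Addad, Karthik, and Lee ask whether \JCH implies \JCHD. For clustering, a positive answer to the following weaker question would be enough.

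\begin{open}
Do the continuous entries of Table~\ref{table} follow from \JCH alone?
\end{open}

\end{document}
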